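\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RSD}{\mathit{RSD}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Improving Random Priority]{Improving Random Priority\\ When Every Student Gets a Seat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Random serial dictatorship, strategy-proofness, stochastic dominance, deferred acceptance, tie-breaking.}

\begin{abstract}
We ask whether a strategy-proof mechanism can stochastically dominate random serial dictatorship (RSD) when there are exactly as many seats as students and no outside option. We settle the question for every market with at least two multi-seat schools and for every market with at most four schools. An improvement exists if and only if the two largest schools have at least two seats each and the other schools have at least two seats in total. The construction also improves deferred acceptance with random tie-breaking while preserving stability. In large markets, every student can gain probability of order $n^{-1/2}$. Markets with five or more schools, at most one of which has several seats, are not settled here.
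\end{abstract}

\maketitle

\section{Introduction}

Many school districts assign seats by lottery. When schools have no priorities, the standard procedure is random serial dictatorship (RSD): students are ordered at random and pick seats one after another. RSD is strategy-proof, and each of its realizations is efficient. Its assignment probabilities, however, can be inefficient, in that students would all agree to trade them \citep{bm01}. The same problem affects the deferred-acceptance (DA) mechanism when ties in priorities are broken at random.

Is this inefficiency a price that must be paid for strategy-proofness? The question goes back to \citet{zhou90}. \citet{erdil14} shows that RSD can be improved when students have outside options, by assigning seats that RSD wastes. \citet{be25} rule out improvements that satisfy an additional condition called bounded invariance.\footnote{For a fixed tie-breaking rule, no strategy-proof mechanism dominates DA when students can declare schools unacceptable \citep{apr09}. \citet{kk19} study what changes without outside options.} The closest work to ours is a recent preprint \citep{corr26}, which improves RSD in unbalanced markets by correlating lotteries. For balanced markets with one copy of each object, it proves that no improvement is confined to two agents and that no improvement exists with five agents.

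In this paper, we study \emph{balanced} school choice markets: there are as many seats as students, and every student accepts every school. No seat is wasted and no student is left out, so any improvement must come from trade among students. We show that the answer depends on capacities. Suppose that at least two schools have several seats, or that there are at most four schools. Then RSD is dominated by a strategy-proof mechanism if, and only if, the two largest schools have at least two seats each and the other schools have at least two seats in total (Theorem \ref{thm:main}). When every school has at least two seats, RSD is therefore dominated exactly when there are at least three schools.

The positive half of the result is a short construction. It changes which seats the early pickers leave behind without changing the lottery of any early picker.\footnote{The idea of conditioning on the early pickers and changing the lotteries of only two agents is due to \citet{corr26}. What we add on this side is a way to do so when every agent is assigned, which that paper shows to be impossible with unit capacities.} The negative half takes more work. It holds for any number of students, makes no invariance assumption, and applies to every strategy-proof and ex post efficient mechanism in place of RSD.

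We give three applications. First, DA with random tie-breaking is dominated by a stable and strategy-proof mechanism whenever the capacity condition holds and some six students belong to the lowest priority class at every school (Proposition \ref{prop:da}). Second, the gains can be far larger than the basic construction suggests. In large markets, there is a profile at which RSD gives every student her last choice with probability of order $n^{-1/2}$, and a strategy-proof improvement removes this probability entirely (Proposition \ref{prop:size}). Third, two multi-seat schools are necessary for any improvement that involves only two students (Proposition \ref{prop:two}).

Our classification is not complete. It leaves out markets with five or more schools in which at most one school has several seats. These include the textbook problem of assigning $n\geq 6$ distinct houses to $n$ agents, which we do not resolve.

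Section \ref{sec:model} describes the model, and Section \ref{sec:gain} develops the tools for the negative results. Section \ref{sec:main} states the main theorem and Section \ref{sec:app} its applications. Proofs that do not appear in the text are in the Appendix.

\section{Model}\label{sec:model}

Let $N$ be a set of $n$ students and $O$ a set of $m\geq 2$ schools. School $o$ has $q_o\geq 1$ seats, and $\sum_{o\in O}q_o=n$. We write the capacities in decreasing order as $q_1\geq q_2\geq\dots\geq q_m$.

Each student $i$ has a linear order $R_i$ over $O$, and $R=(R_i)_{i\in N}$ is a \emph{profile}. A set $S\subseteq O$ is an \emph{upper contour set} of $R_i$ if $i$ prefers every school in $S$ to every school outside $S$.

A \emph{random assignment} is a nonnegative $N\times O$ matrix whose rows sum to one and whose column $o$ sums to $q_o$. Row $i$ is the lottery of student $i$. A lottery \emph{weakly dominates} another at $R_i$ if it gives at least as much probability to every upper contour set of $R_i$. A random assignment is \emph{ordinally efficient} if no other random assignment weakly dominates it for every student.

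A \emph{mechanism} $\varphi$ selects a random assignment $\varphi(R)$ at each profile. It is \emph{anonymous} if it does not depend on the names of the students.

\begin{definition}
A mechanism $\varphi$ is \emph{strategy-proof} if, for each $R$, $i$, and $R_i'$, the lottery $\varphi_i(R)$ weakly dominates $\varphi_i(R_i',R_{-i})$ at $R_i$.
\end{definition}

\begin{definition}
A mechanism $\varphi$ \emph{weakly dominates} a mechanism $\psi$ if, for each $R$ and $i$, the lottery $\varphi_i(R)$ weakly dominates $\psi_i(R)$ at $R_i$. It \emph{dominates} $\psi$ if, in addition, $\varphi\neq\psi$.
\end{definition}

Given a \emph{picking order} of the students, \emph{serial dictatorship} lets each student in turn take her best school that has a free seat. It is strategy-proof. The mechanism $\RSD$ draws the picking order uniformly at random.

\begin{definition}
A mechanism is \emph{ex post efficient} if, at each profile, it selects a lottery over outcomes of serial dictatorship at that profile.\footnote{These outcomes are the Pareto efficient assignments; see \citet{as98}. The lottery may depend on the profile.}
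\end{definition}

\section{Gain Sets}\label{sec:gain}

Throughout this section, $\psi$ is a strategy-proof and ex post efficient mechanism, and $\varphi$ is a strategy-proof mechanism that weakly dominates $\psi$.

Suppose that $S$ is an upper contour set of both $R_i$ and $R_i'$. Applying strategy-proofness in both directions shows that the two reports give $i$ the same probability of a school in $S$.\footnote{This is the familiar upper and lower invariance of strategy-proof mechanisms; see \citet{ms21}.} We may therefore define
\[
g_i(S,R_{-i})=\sum_{o\in S}\bigl(\varphi_{io}(R)-\psi_{io}(R)\bigr)\geq 0,
\]
where $R_i$ is any order that has $S$ as an upper contour set. This number is zero for $S=\emptyset$ and for $S=O$.

\begin{definition}
An upper contour set $S$ of $R_i$ is a \emph{gain set} of $i$ at $R$ if $g_i(S,R_{-i})>0$. It \emph{ends at} its worst school under $R_i$. A profile is \emph{active} if some student has a gain set.
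\end{definition}

A profile $R$ is active if, and only if, $\varphi(R)\neq\psi(R)$. Since column sums are fixed, at least two students have gain sets at an active profile. We constantly use the following fact: \emph{a student keeps a gain set $S$ when she reorders the schools inside $S$ and the schools outside $S$.} In particular, the profile stays active.

One reordering is especially useful. A student with gain set $S$ \emph{tests} a school $z\notin S$ by moving $z$ to the position just after $S$. A test does not change her first choice.\footnote{Tests play the role that truncations play in \citet{apr09} and \citet{erdil14}.}

\begin{lemma}\label{lem:test}
After a student tests $z$, some student, possibly the same one, has a gain set that ends at $z$.
\end{lemma}

\begin{proof}
Let $R$ be the profile after the test, and let $U_j$ be the set of schools that $j$ ranks above $z$. Column $z$ has the same sum under both mechanisms, so
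\[
\sum_{j\in N} g_j(U_j\cup\{z\},R_{-j})=\sum_{j\in N} g_j(U_j,R_{-j}).
\]
The right side is positive because of the student who tests. Hence some term on the left is positive.
\end{proof}

The next lemma explains why single-seat schools are special.

\begin{lemma}\label{lem:hall}
Suppose that every school outside $S$ has one seat and is the first choice of some student other than $i$. Then $g_i(S,R_{-i})=0$.
\end{lemma}

\begin{proof}
It suffices to show that, in every picking order, some school in $S$ has a free seat at $i$'s turn, since $\psi$ then gives $S$ probability one. Suppose otherwise, and let $C=O\setminus S$. Then $n-|C|$ students have taken seats in $S$ before $i$'s turn, which leaves $|C|-1$ students other than $i$.

For each $c\in C$, select a student as follows. If $c$ is taken before $i$'s turn, select the student who took it. Otherwise, select a student other than $i$ who ranks $c$ first; she has not picked yet. The selected students are distinct, differ from $i$, and have not taken seats in $S$. There are $|C|$ of them, a contradiction.
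\end{proof}

\section{When Random Serial Dictatorship Can Be Improved}\label{sec:main}

Our main result identifies the following condition on capacities:
\begin{equation}\label{eq:cap}
q_2\geq 2\quad\text{and}\quad q_3+\dots+q_m\geq 2 .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $q_2\geq 2$ or $m\leq 4$. Then $\RSD$ is dominated by a strategy-proof mechanism if, and only if, \eqref{eq:cap} holds. Furthermore:
\begin{itemize}
\item[(i)] if \eqref{eq:cap} holds, the dominating mechanism can be chosen to be anonymous and ex post efficient;
\item[(ii)] if \eqref{eq:cap} fails, no strategy-proof and ex post efficient mechanism is dominated by a strategy-proof mechanism.
\end{itemize}
\end{theorem}

\begin{corollary}
If every school has at least two seats, then $\RSD$ is dominated by a strategy-proof mechanism if, and only if, $m\geq 3$.
\end{corollary}

To illustrate the construction, consider three schools $a,b,c$ with two seats each. Four students rank $c$ first. Two of them rank $a$ second and two rank $b$ second. If these four pick first, they leave two seats at $a$, two seats at $b$, or one seat at each.

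Equal chances of the first two outcomes can be replaced by the third without changing the lottery of any of the four. The last two students are unaffected if they agree about $a$ and $b$, and both gain if they disagree. The replacement does not depend on their reports, so it gives them no reason to misreport.

\section{Applications}\label{sec:app}

\subsection{Tie-Breaking in Deferred Acceptance}

Suppose now that each school has a weak priority order over students. An assignment is \emph{stable} if no student prefers a school that admits a student of strictly lower priority. A mechanism is \emph{stable} if it always selects a lottery over stable assignments. For any fixed way of breaking ties, student-proposing DA is stable \citep{gs62} and strategy-proof \citep{df81,roth82}.

A \emph{tie-breaking lottery} draws one order of the students for each school, independently of the reports. We call it \emph{rich} if, for each order, there is a positive probability that all schools use that order. Both the usual single lottery and independent lotteries at each school are rich.

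\begin{proposition}\label{prop:da}
Suppose that \eqref{eq:cap} holds and that some six students belong to the lowest priority class at every school. Then DA with any rich tie-breaking lottery is dominated by a stable and strategy-proof mechanism.
\end{proposition}

The dominating mechanism is again DA with a tie-breaking lottery, except that the lottery now depends on the reports.

\subsection{The Size of the Gains}

The construction behind Theorem \ref{thm:main} moves a probability of only $2/n!$. Much more is possible. With a fixed number of schools, the inefficiency of RSD vanishes as capacities grow \citep{ck10}, but it can vanish slowly. The next result exhibits a profile at which all of it can be recovered.

\begin{proposition}\label{prop:size}
Fix $m\geq 3$, and let every school have $q$ seats. For each sufficiently large even $q$, there are a profile $R^*$ and an anonymous, strategy-proof mechanism $\varphi$ that dominates $\RSD$ such that
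\begin{itemize}
\item[(i)] under $\RSD(R^*)$, each student receives her last choice with probability
\[
(1+o(1))\,\frac{1}{m}\sqrt{\frac{m-2}{\pi n}}\qquad\text{as } q\to\infty,\text{ and}
\]
\item[(ii)] under $\varphi(R^*)$, no student receives her last choice, and $\varphi(R^*)$ is ordinally efficient.
\end{itemize}
\end{proposition}

\subsection{Improvements Involving Two Students}

The improvement constructed for Theorem \ref{thm:main}, before it is made anonymous, changes the lotteries of only two students. Outside \eqref{eq:cap} this is impossible for any number of schools. Theorem \ref{thm:main} covers the case $q_2\geq 2$, and the next result covers the rest.\footnote{For RSD with $q_1=1$, this is Proposition 4 of \citet{corr26}.}

\begin{proposition}\label{prop:two}
Suppose that $q_2=1$. Let $\psi$ be strategy-proof and ex post efficient, and let $\varphi$ be strategy-proof and weakly dominate $\psi$. Fix two students $i,j$ and the reports of the others. If the others receive the same lotteries under $\varphi$ and $\psi$ for all $(R_i,R_j)$, then so do $i$ and $j$.
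\end{proposition}

\section{Conclusion}

When schools have several seats, the inefficiency of RSD and of DA with random tie-breaking cannot be attributed to strategy-proofness alone, even if no seat is wasted and every student is assigned. Three schools with two seats each already allow an improvement.

The obstacle in the other markets that we settle is that a single student who ranks a one-seat school first keeps it away from anyone who ranks it last. We expect this obstacle to rule out improvements whenever $q_2=1$. We have proved this only for at most four schools and for improvements involving two students.

\newpage
\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\textit{If part:} Suppose that \eqref{eq:cap} holds. Let $a$ and $b$ be the two largest schools and $D$ the set of the others. Choose six students $u_1,u_2,v_1,v_2,i,j$, and let $N_0$ be the set of the remaining students. Fix a \emph{special} profile for the students other than $i$ and $j$ with the following properties.
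\begin{itemize}
\item The first choices of $N_0$ exactly fill all seats except two at $a$, two at $b$, and two in $D$.
\item Students $u_1,u_2,v_1,v_2$ rank the schools of $D$ at the top, in the same order.
\item Students $u_1,u_2$ prefer $a$ to $b$, and students $v_1,v_2$ prefer $b$ to $a$.
\end{itemize}
Let $s$ and $s'$ be the schools of the two remaining seats in $D$, where $s=s'$ or $s$ is the better one in the common order.

Consider the eight picking orders in which $N_0$ comes first in a fixed order, then $u_1,u_2,v_1,v_2$ in one of the four orders below, and then $i$ and $j$ in either order. At the special profile, the members of $N_0$ receive their first choices, and the next four students pick as follows.
\[
\begin{array}{l|cccc|c}
\text{order} & u_1 & u_2 & v_1 & v_2 & \text{seats left}\\ \hline
\pi_1=(v_1,v_2,u_1,u_2) & a & a & s & s' & b,b\\
\pi_2=(u_2,u_1,v_1,v_2) & s' & s & b & b & a,a\\ \hline
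\pi_3=(u_2,v_2,u_1,v_1) & a & s & b & s' & a,b\\
\pi_4=(v_1,u_1,u_2,v_2) & s' & a & s & b & a,b
\end{array}
\]
Define $\varphi$ as follows. If the students other than $i$ and $j$ report the special profile, move probability $\eta=1/n!$ from each of the four picking orders that use $\pi_1$ or $\pi_2$ to each of the four that use $\pi_3$ or $\pi_4$, and run serial dictatorship. At all other profiles, run $\RSD$. The mechanism $\varphi$ is ex post efficient.

In the table, each of the four students receives the same two schools in the top two rows as in the bottom two rows. Hence every student other than $i$ and $j$ receives her $\RSD$ lottery at every profile, and so she cannot gain by misreporting. The distribution of the picking order does not depend on the reports of $i$ and $j$, so they cannot gain either. Thus $\varphi$ is strategy-proof.

In the four orders that lose probability, each of $i$ and $j$ receives $a$ twice and $b$ twice. If they agree about $a$ and $b$, the same is true in the four orders that gain probability. If they disagree, each receives the school she prefers in all four of these orders, and so she moves probability $2\eta$ to that school. Therefore, $\varphi$ dominates $\RSD$.

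Finally, average $\varphi$ over all relabelings of the students. Every mechanism in the average is strategy-proof and ex post efficient and dominates $\RSD$. So the average has these properties, and it is anonymous. This proves (i).

\medskip

\textit{Only if part:} We prove (ii), which applies in particular to $\RSD$. Let $\psi$ and $\varphi$ be as in Section \ref{sec:gain}. We must show that no profile is active. If \eqref{eq:cap} fails under the hypothesis of the theorem, then $m=2$, or $m=3$ and $q_3=1$, or $m=4$ and $q_2=1$. The next three lemmas treat these cases.

\begin{lemma}
If $m=2$, then no profile is active.
\end{lemma}

\begin{proof}
Fix a profile and name the schools $a,b$ so that at most $q_b$ students prefer $b$. These students receive $b$ in every picking order, so they have no gain set. Any gain set is therefore $\{a\}$, and no gain set ends at $b$. By Lemma \ref{lem:test}, there is no gain set.
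\end{proof}

\begin{lemma}
If $m=3$ and $q_3=1$, then no profile is active.
\end{lemma}

\begin{proof}
Let $c$ be a school with one seat. We first consider a profile $R$ at which some student ranks $c$ first. Since $n=q_a+q_b+1$, we can name the other two schools $a,b$ so that at most $q_b$ students prefer $b$ to $a$.

We claim that, in every picking order, each student receives $b$ or a school that she prefers to $b$. Suppose that student $l$ does not. Then $b$ is full at her turn. If $a$ were also full, she would be the last picker and would take $c$. This is impossible: she does not rank $c$ first, and the student who does would have taken it. So $a$ has a free seat at her turn. The $q_b$ students who took $b$ therefore prefer $b$ to $a$, and they are the only students who do. Thus $l$ prefers $a$ to $b$, and she takes $a$ or a better school. This contradiction proves the claim.

By the claim, no gain set at $R$ contains $b$. Suppose that a gain set contains $a$, and let its holder test $b$. This changes neither her first choice nor her ranking of $a$ and $b$, so the claim applies to the new profile. This contradicts Lemma \ref{lem:test}. Hence every gain set at $R$ equals $\{c\}$. The holder of such a set can be regarded as testing her second choice, so Lemma \ref{lem:test} shows that there is no gain set at $R$.

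Now consider any active profile. After a test of $c$ if necessary, some gain set contains $c$. Its holder can move $c$ to the top and keep the profile active, which we have just ruled out.
\end{proof}

\begin{lemma}\label{lem:four}
If $m=4$ and $q_2=1$, then no profile is active.
\end{lemma}

\begin{proof}
Let $w$ be a largest school, and call the other three schools \emph{small}. A student \emph{claims} a small school if she ranks it first. She is a \emph{sole claimant} if nobody else claims that school. We rule out active profiles with three, two, one, and no claimed schools, in this order.

\smallskip
\noindent\emph{Step 1 (three claimed schools).} After a test of $w$ if necessary, some gain set contains $w$. Every school outside this set is small and is claimed by another student. This contradicts Lemma \ref{lem:hall}.

\smallskip
\noindent\emph{Step 2 (two claimed schools).} Suppose that some active profile has exactly two claimed schools. At any such profile, let $y$ denote the unclaimed small school.
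\begin{itemize}
\item[(a)] \emph{A gain set that contains $y$ omits $w$ and belongs to a sole claimant.}
\end{itemize}
The first assertion follows from Lemma \ref{lem:hall}. A holder who is not a sole claimant could move $y$ to the top, contradicting Step 1.

Let $H_i$ be the set of schools that $i$ ranks above $w$, and call $i$ \emph{heavy} if $|H_i|\geq 2$. Call a profile \emph{minimal} if it minimizes
\[
\Phi=\sum_{i\in N}\max\{|H_i|-1,0\}
\]
among active profiles with exactly two claimed schools.
\begin{itemize}
\item[(b)] \emph{At a minimal profile, the only possible gain set of a heavy student $i$ is $H_i$.}
\end{itemize}
If her gain set contains $w$, she can move $w$ to second place. If it is a proper subset of $H_i$, she can move $w$ just after it. Either move keeps her first choice and her gain set and lowers $\Phi$. This proves (b).

At a minimal profile, a gain set of student $i$ that omits $w$ therefore equals $H_i$, and $w$ comes just after it. By Lemma \ref{lem:test}, some gain set contains $w$. By (b), its holder is not heavy. Call her the \emph{tester}. Her tests of small schools change no first choice and no set $H_i$, so they lead to minimal profiles. By (a), her gain set omits $y$. Applying Lemma \ref{lem:test}, (a), and (b) to her test of $y$ gives the following.
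\begin{itemize}
\item[(c)] \emph{At a minimal profile, some heavy sole claimant $j$ ranks $y$ just above $w$. After the tester tests $y$, the set $H_j$ is a gain set of $j$.}
\end{itemize}
Let $\tau$ denote the first choice of $j$ and $z$ the other claimed school. We record two consequences.
\begin{itemize}
\item[(d)] \emph{If $j$ is the only heavy sole claimant, then $H_j=\{\tau,y\}$.}
\end{itemize}
Otherwise $H_j=\{\tau,y,z\}$. After the test of $y$, she could rank $\tau,y,z,w$ in this order. The new profile would be minimal and would violate (c).
\begin{itemize}
\item[(e)] \emph{After a test of $\tau$ if necessary, a student other than $j$ has a gain set that contains $\tau$.}
\end{itemize}
If the tester's gain set omits $\tau$, her test yields a gain set that ends at $\tau$. By (b), any gain set of $j$ ends at $y$. This proves (e).

Let $t\geq 2$ be the number of students who claim a school.

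\smallskip
\noindent\emph{Case 1 (some minimal profile has $t\geq 3$).} Consider any minimal profile with $t\geq 3$. School $z$ has at least two claimants, so $j$ is the only sole claimant, and $H_j=\{\tau,y\}$ by (d).

Let $k\neq j$ be the student given by (e). She can claim $\tau$ while keeping her gain set and the value of $\Phi$. If she is heavy, she reorders $H_k$. If not, her gain set contains $w$, and she ranks $\tau$ first and $w$ second. School $z$ is still claimed, so the new profile is minimal. By (c), it has a sole claimant $k'$, who must claim $z$. Hence $z$ had exactly two claimants, $k$ and $k'$. By (d), $H_{k'}=\{z,y\}$. We have shown:
\begin{itemize}
\item[(f)] \emph{Every minimal profile with $t\geq 3$ has $t=3$. At such a profile, one of the two students who claim the same school ranks exactly that school and the unclaimed school above $w$.}
\end{itemize}

Return to the original profile. After the test of $y$, student $j$ can swap $\tau$ and $y$. This gives a minimal profile with $t=3$ in which $\tau$ is unclaimed. By (f), one of the two claimants of $z$ ranks exactly $z$ and $\tau$ above $w$. Thus $H_k=\{z,\tau\}$ and $H_{k'}=\{z,y\}$.

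At the original profile, all three claimants are therefore heavy, and by (b) none of them can have a gain set that ends at $z$. The tester is not heavy, so she ranks $w$ first. After she tests $z$ if necessary, some student who ranks $w$ first has a gain set that contains $z$. This student can rank $z$ first and $w$ second. The result is a minimal profile with $t=4$, contradicting (f).

\smallskip
\noindent\emph{Case 2 (every minimal profile has $t=2$).} Fix a minimal profile, and let $k$ be the claimant of $z$. All students other than $j$ and $k$ rank $w$ first. Their only possible gain set, here and after any test by the tester, is $\{w\}$. Indeed, such a set omits $y$ by (a), and if it contained $\tau$ or $z$, its holder could rank that school first and $w$ second, giving a minimal profile with $t=3$.

Student $k$ is not heavy. This is clear if she is the tester. Otherwise, the tester's gain set is $\{w\}$, and her test of $z$ yields a gain set that ends at $z$. This set can belong only to $k$, so it is $\{z\}$, and $k$ is not heavy by (b). By (d), $H_j=\{\tau,y\}$, and so the minimal value of $\Phi$ is $1$.

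The student given by (e) must be $k$. Her gain set contains $z$, $w$, and $\tau$, so it is $O\setminus\{y\}$. Let her now rank $\tau,w,z,y$ in this order. She keeps her gain set. By Lemma \ref{lem:test}, which holds at every profile, some student has a gain set that ends at $y$. This student is not $k$, because $O$ is never a gain set. There are two possibilities.
\begin{itemize}
\item She ranks $w$ first. Then she can rank $y$ first and $w$ second. The resulting profile is active, has two claimed schools, and has $\Phi=1$ and $t=3$. This contradicts the hypothesis of Case 2.
\item She is $j$. Then she can swap $\tau$ and $y$. The resulting profile is active, has two claimed schools, and has $\Phi=1$, so it is minimal. But nobody ranks the unclaimed school $z$ above $w$, contradicting (c).
\end{itemize}
This completes Step 2.

\smallskip
\noindent\emph{Step 3 (one claimed school).} Consider an active profile with exactly one claimed school. A gain set that contains an unclaimed small school must belong to a sole claimant, since any other holder could claim that school, contradicting Step 2. At least two students have gain sets, so one of them is not a sole claimant. Her gain set omits both unclaimed small schools, and she can test either one. By Lemma \ref{lem:test}, a sole claimant $j$ exists.

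Name the unclaimed small schools $y,y'$ so that $j$ prefers $y$ to $y'$. After a test of $y$, student $j$ has a gain set that ends at $y$ and so omits $y'$. Let her move $y'$ to last place. The profile is still active and has one claimed school, so another student can test $y'$. The resulting gain set that ends at $y'$ belongs to $j$. It equals $O$, which is impossible.

\smallskip
\noindent\emph{Step 4 (no claimed school).} At an active profile, after a test if necessary, some gain set contains a small school. Its holder can claim that school, contradicting Step 3.
\end{proof}

\section{Proof of Proposition \ref{prop:da}}

Use the construction in the if part of Appendix \ref{app:main}, taking $u_1,u_2,v_1,v_2,i,j$ to be six students who belong to the lowest priority class at every school.

Suppose that all schools break ties by one of the eight orders considered there. Then every school ranks the members of $N_0$ above the six students, and it ranks the six students in the tie-breaking order. At the special profile, DA never rejects a member of $N_0$ from her first choice. The six students face common priorities for the remaining seats. Hence DA gives the outcome of serial dictatorship in that order, whatever $i$ and $j$ report.

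Let $\eta$ be the smallest probability that the tie-breaking lottery gives to one of these eight common orders. Richness gives $\eta>0$. At the special profile, move probability $\eta$ as before, and run DA. At other profiles, leave the lottery unchanged. Every realization is an outcome of DA with some tie-breaking, so the mechanism is stable.

As before, students other than $i$ and $j$ keep their lotteries at every profile, and the distribution of the tie-breaking orders does not depend on the reports of $i$ and $j$. So the mechanism is strategy-proof. Students $i$ and $j$ keep their lotteries unless the others report the special profile and the two disagree about $a$ and $b$, in which case both gain. \qed

\section{Proof of Proposition \ref{prop:size}}

Choose two schools $a,b$, and let $D$ be the set of the others. Put $Q=(m-2)q$ and $h=n/2=q+Q/2$. Both $Q/2$ and $h$ are integers. A student has \emph{type $A$} if she ranks $D$ at the top in a fixed order, followed by $a$ and then $b$. \emph{Type $B$} is the same with $a$ and $b$ exchanged. Let $R^*$ have $h$ students of each type.

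At $R^*$, the first $Q$ pickers fill $D$. If $X$ of them have type $A$, then $(h-X-q)^+=(Q/2-X)^+$ students of type $A$ receive $b$. By symmetry, each student receives her last choice with probability
\[
\varepsilon=\frac{\E\,(Q/2-X)^+}{h}.
\]
The variable $X$ is hypergeometric, with mean $Q/2$ and variance
\[
\sigma^2=\frac{Q(n-Q)}{4(n-1)}\sim\frac{(m-2)q}{2m}.
\]
The standardized variable converges to a standard normal and has bounded second moment. Hence $\E\,(Q/2-X)^+\sim\sigma/\sqrt{2\pi}$, which gives (i).

We now define $\varphi$. Call a pair of students \emph{eligible} at $R$ if the other $n-2$ students consist of $h-1$ students of each type. Eligibility does not depend on the reports of the pair. Start from $\RSD(R)$. For each eligible pair who disagree about $a$ and $b$, let each of the two move probability $\delta=\varepsilon/h$ to the one of these schools that she prefers, from the other.\footnote{Transfers of this kind appear in the pairwise exchange mechanisms of \citet{sp23}, which start from equal division.} These transfers preserve row and column sums.

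\begin{lemma}
For each sufficiently large even $q$, the matrix $\varphi(R)$ is nonnegative at every profile.
\end{lemma}

\begin{proof}
By symmetry, consider a student $i$ who prefers $a$ to $b$. Only her entry for $b$ can fall. Suppose that it does, and let $j$ be an eligible partner who prefers $b$ to $a$.

\emph{Case 1 ($j$ has type $B$).} The students other than $i$ consist of $h-1$ of type $A$ and $h$ of type $B$. So $i$ has exactly $h$ eligible partners and gives up $h\delta=\varepsilon$. The probability that $b$ is the only school with a free seat at her turn does not depend on her report. It equals $\varepsilon$, as we see by giving her type $A$. Hence $\RSD_{ib}(R)\geq\varepsilon$.

\emph{Case 2 ($j$ does not have type $B$).} Then $j$ has neither type, so she is the only eligible partner of $i$, and $i$ gives up $\delta$. Consider the picking orders in which $i$ is last, $j$ is not among the first $Q$, and fewer than $Q/2$ of the first $Q$ have type $A$. The first $Q$ pickers fill $D$. At least $(h-1)-(Q/2-1)=q$ students of type $A$ pick after them and before $i$, so $a$ fills and $i$ receives $b$. These orders have probability
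\[
\frac1n\cdot\frac{2q-1}{n-1}\cdot\Bigl(\frac12-o(1)\Bigr)\sim\frac{1}{mn},
\]
because the number of type-$A$ students among the first $Q$ is conditionally symmetric about $Q/2$, and its probability of equaling $Q/2$ tends to zero. Since $\delta=2\varepsilon/n=o(1/n)$, we get $\RSD_{ib}(R)\geq\delta$ for large $q$.
\end{proof}

Thus $\varphi$ is a mechanism. It is anonymous, and it dominates $\RSD$ because every transfer goes to a preferred school.

A student's eligible partners do not depend on her report, so her transfers depend on her report only through her ranking of $a$ and $b$. Ranking them truthfully moves probability, if any, toward the school she prefers. Reversing them moves probability, if any, away from it. Since $\RSD$ is strategy-proof, so is $\varphi$.

At $R^*$, each student gives up exactly $\varepsilon$ of her last choice, so she never receives it. Suppose that a random assignment weakly dominates $\varphi(R^*)$ for everyone. All students share the upper contour sets contained in $D$, and the total probability of each such set is fixed. So no student's probabilities for schools in $D$ change. No student can receive her last choice either. The two assignments therefore coincide, which proves (ii). \qed

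\section{Proof of Proposition \ref{prop:two}}

We consider only profiles in which the other students make their fixed reports, so only $i$ and $j$ can have gain sets. For each gain set $S$ of a student, draw an arrow from her best school outside $S$ to her worst school in $S$, with weight equal to her gain on $S$.

The change in her probability of a school is the weight of her arrows entering it minus the weight of her arrows leaving it. Since column sums are fixed, the arrows form a circulation. In particular, every arrow lies on a directed cycle. Each student's arrows point one step up her own ranking.

Suppose that some profile is active. Choose an active one that minimizes the number of pairs of schools on which $R_i$ and $R_j$ disagree. Both students have gain sets, and $R_i\neq R_j$ because the arrows contain a cycle.

Let $S$ be a gain set of $i$. She could reorder $S$ and $O\setminus S$ according to $R_j$, so by minimality $R_i$ agrees with $R_j$ on each of these two sets. Thus exactly one pair of schools that are adjacent in $R_i$ is reversed in $R_j$, namely the pair at the boundary of $S$. It follows that $i$ has exactly one arrow. The same holds for $j$.

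The two arrows form a cycle on some schools $a$ and $b$, which are adjacent in both rankings. Since the rankings agree inside $S$ and outside $S$, we can write
\[
R_i=(P,a,b,L)\quad\text{and}\quad R_j=(P,b,a,L)
\]
for some possibly empty lists $P$ and $L$. At most one school has several seats. Exchanging the roles of $i$ and $j$ if necessary, we may assume that $b$ has one seat.

Let $i$ report $(P,a,L,b)$. She keeps the gain set $P\cup\{a\}$. We claim that an arrow of $i$ leaves $b$. This is immediate if $L$ is empty. Otherwise, her arrow for $P\cup\{a\}$ leaves $L$, so some arrow enters $L$. No arrow of $j$ enters $L$, and the only arrow of $i$ that can is the one from $b$. This proves the claim. Some arrow therefore enters $b$, and it belongs to $j$ because $i$ ranks $b$ last. So $P\cup\{b\}$ is a gain set of $j$.

Now let $j$ report $(b,P,a,L)$. She keeps this gain set, so an arrow enters $P\cup\{b\}$, and some arrow must leave it. No arrow of $j$ leaves this set, and every arrow of $i$ that starts in $P$ ends in $P$. Hence an arrow of $i$ leaves $b$, which means that $O\setminus\{b\}$ is a gain set of $i$. But $b$ has one seat and $j$ ranks it first, contradicting Lemma \ref{lem:hall}. \qed

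\end{document}
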